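\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[textwidth=15cm,textheight=24cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}
\allowdisplaybreaks

\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\BMOA}{\mathit{BMOA}}
\newcommand{\VMOA}{\mathit{VMOA}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp rigidity of Volterra-type integral operators]{Sharp rigidity of Volterra-type integral operators between Hardy spaces of the unit ball}
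\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $0<p,q\le\infty$ we determine the infinite-dimensional spaces that are fixed by a bounded Volterra-type operator $J_b\colon H^p\to H^q$ on the unit ball. If $p=q$ and $J_b$ is not compact, they are exactly the subspaces of $\ell^p$, and the distance from $J_b$ to the $\ell^p$-singular operators equals its essential norm. In particular, a weakly compact $J_b$ on $H^\infty$ is compact. If $p\ne q$ there are no such spaces, and for $p<q$ the Bernstein numbers of a non-compact $J_b$ have the exact order $k^{1/q-1/p}$. On the ball algebra the role of $\ell^p$ is taken by $c_0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $T\colon X\to Y$ be a bounded linear operator between quasi-Banach spaces. It \emph{fixes a copy} of a space $E$ if it is bounded below on some closed subspace of $X$ isomorphic to $E$. Operators that fix no infinite-dimensional space are called \emph{strictly singular}, and those that fix no copy of $\ell^p$ are called \emph{$\ell^p$-singular}. We shall measure non-compactness by the essential norm $\|T\|_e$, which is the distance from $T$ to the compact operators, and by the Bernstein numbers
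\[
\beta_k(T)=\sup_{M\subset X,\ \dim M=k}\ \inf_{x\in M,\ \|x\|=1}\|Tx\|,\qquad k\ge1.
\]
If $\beta_k(T)\to0$, then $T$ is \emph{finitely strictly singular}. Such operators, like the compact ones, are strictly singular.

This paper is about the spaces fixed by the Volterra-type operator
\[
J_bf(z)=\int_0^1 f(tz)\,Rb(tz)\,\frac{dt}{t},\qquad z\in\Bn.
\]
Here $f$ and $b$ are holomorphic on the unit ball $\Bn$ of $\C^n$, $n\ge1$, and $R=\sum_j z_j\,\partial/\partial z_j$. Thus $J_bf(0)=0$ and $R(J_bf)=f\,Rb$. The operator acts between the Hardy spaces $H^p=H^p(\Bn)$, $0<p\le\infty$, which carry the quasi-norms $\|f\|_p=\sup_{r<1}\|f(r\,\cdot)\|_{L^p(\sigma)}$, where $\sigma$ is the normalized surface measure on $\Sn=\partial\Bn$. For $p<\infty$, boundedness of $J_b$ on $H^p$ is equivalent to $b\in\BMOA$, and compactness to $b\in\VMOA$ \cite{AC,AS,Pau}.

Two rigidity theorems are known for $J_b\colon H^p\to H^p$ with $1\le p<\infty$. First, a non-compact $J_b$ fixes a copy of $\ell^p$. Second, every closed infinite-dimensional subspace on which $J_b$ is bounded below contains a copy of $\ell^p$. On the unit disk $\D$ they are due to Miihkinen \cite{M1} and to Miihkinen, Nieminen, Saksman and Tylli \cite{MNST}, respectively, and \cite[Remark 3.5]{MNST} states without details that the second one extends to $p<1$. Miihkinen, Pau, Per\"al\"a and Wang \cite{MPPW} proved both on the ball. Our main result is a complete classification, for all exponents.

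\begin{theorem}\label{main}
Let $0<p,q\le\infty$, let $J_b\colon H^p\to H^q$ be bounded, and let $E$ be an infinite-dimensional quasi-Banach space. Then $J_b$ fixes a copy of $E$ if and only if $p=q$, the operator $J_b$ is not compact, and $E$ is isomorphic to a subspace of $\ell^p$.
\end{theorem}

This follows from three quantitative theorems. We call a linear map $V$ an \emph{$\eps$-isometry} if $(1-\eps)\|x\|\le\|Vx\|\le(1+\eps)\|x\|$ for all $x$. The first theorem gives \cite[Theorem 1.1]{MPPW} with the optimal constant and in the whole range of $p$.

\begin{theorem}\label{fix}
Let $0<p\le\infty$ and let $J_b$ be bounded and non-compact on $H^p$. For each $\eps>0$ there is a linear map $V\colon\ell^p\to H^p$ such that both $V$ and $\|J_b\|_e^{-1}J_bV$ are $\eps$-isometries. The distance from $J_b$ to the $\ell^p$-singular operators on $H^p$ equals $\|J_b\|_e$.
\end{theorem}

In particular, $J_b$ is compact on $H^\infty$ as soon as it is weakly compact or has separable range. Compactness and weak compactness on $H^\infty(\D)$ were characterized separately by Contreras, Pel\'aez, Pommerenke and R\"atty\"a \cite{CPPR}; to our knowledge their equivalence is new even on the disk. On $H^1(\D)$ the corresponding equivalence is due to Laitila, Miihkinen and Nieminen \cite{LMN}, who also estimated the essential norm on $H^p(\D)$ up to constants. Our proof needs no description of the symbols. It replaces the test functions of \cite{M1,MPPW} by a commutator identity and an averaging argument.

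The second theorem strengthens \cite[Theorem 1.2]{MPPW}: the whole subspace embeds into $\ell^p$.

\begin{theorem}\label{embed}
Let $0<p<\infty$ and $b\in\BMOA$. If $J_b$ is bounded below on a closed subspace $M\subset H^p$, then for each $\eps>0$ there is an $\eps$-isometry from $J_bM$ into $\ell^p$.
\end{theorem}

For $1<p<\infty$ one could also deduce this from the compactness of $J_b\colon H^p\to H^1$ and the work of Johnson and Odell \cite{JO} and Kalton and Werner \cite{KW} on subspaces of $L^p$. Our proof is direct and covers all $p$. It develops the observation of \cite{MNST} that, on the disk, $J_b$ becomes compact once a boundary set of small measure is discarded.

The third theorem concerns different exponents.

\begin{theorem}\label{bern}
Let $0<p<q\le\infty$ and let $J_b\colon H^p\to H^q$ be bounded. Then
\[
\tfrac12\,\|J_b\|_e\,k^{1/q-1/p}\le\beta_k(J_b)\le C\,\|J_b\|\,k^{1/q-1/p},\qquad k\ge1,
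\]
where $C=C(n,p,q)$. In particular, $J_b$ is finitely strictly singular.
\end{theorem}

Estimates of this type are known for Sobolev embeddings \cite{BG,LM} and for the classical Volterra operator from $L^1$ to $L^\infty$ \cite{Lef}. We use the zigzag theorem of Chalendar, Fricain, Popov, Timotin and Troitsky \cite{CFPTT}, and we follow the scheme by which they treated inclusions between James spaces.

On $H^\infty$ a non-compact $J_b$ fixes $\ell^2$, since it fixes $\ell^\infty$. Our last result shows that $\ell^2$-singularity does persist on the ball algebra $A=H^\infty\cap C(\overline{\Bn})$.

\begin{theorem}\label{algebra}
Let $J_b$ be bounded on $A$ and let $E$ be an infinite-dimensional Banach space. Then $J_b$ fixes a copy of $E$ if and only if $J_b$ is not compact and $E$ is isomorphic to a subspace of $c_0$.
\end{theorem}

We write $\langle z,w\rangle=\sum_jz_j\bar w_j$. The notation $x\lesssim y$ means $x\le Cy$ with $C$ depending only on $n,p,q$, and $x\asymp y$ means $x\lesssim y\lesssim x$.

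Section \ref{s:pre} collects the tools. Theorem \ref{fix} is proved in Section \ref{s:fix}, Theorems \ref{embed} and \ref{algebra} in Section \ref{s:embed}, and Theorems \ref{bern} and \ref{main} in Section \ref{s:bern}.

\section{Preliminaries}\label{s:pre}

We refer to \cite{Rud,Zhu} for the standard facts below. Functions in $H^p$ are identified with their boundary values, and $\|\cdot\|_p^{\min(1,p)}$ is subadditive. For $p<\infty$,
\begin{equation}\label{growth}
[f]_p:=\sup_{z\in\Bn}(1-|z|^2)^{n/p}|f(z)|\le\|f\|_p .
\end{equation}
Put $\Gamma(\zeta)=\{z\in\Bn:|1-\langle z,\zeta\rangle|<2(1-|z|^2)\}$ and $f^*(\zeta)=\sup_{\Gamma(\zeta)}|f|$ for $\zeta\in\Sn$. Then $\|f^*\|_p\lesssim\|f\|_p$. Let $\tau$ be the invariant measure on $\Bn$, with density $(1-|z|^2)^{-n-1}$. The area theorem \cite{AB,Pau} states that for $0<q<\infty$ and holomorphic $F$ with $F(0)=0$,
\begin{equation}\label{area}
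\|F\|_q^q\asymp\int_{\Sn}\Big(\int_{\Gamma(\zeta)}|RF(z)|^2(1-|z|^2)^2\,d\tau(z)\Big)^{q/2}d\sigma(\zeta).
\end{equation}
We shall use the following results of Pau \cite{Pau}; for $n=1$ see \cite{AC,AS}.

\begin{thmA}
Let $0<p<\infty$. The norm of $J_b$ on $H^p$ is comparable to the $\BMOA$-seminorm of $b$, and $J_b$ is compact on $H^p$ if $b\in\VMOA$, in particular if $b$ is a polynomial. If $0<q<p$, every bounded $J_b\colon H^p\to H^q$ is compact.
\end{thmA}

A sequence in $H^p$ will be called \emph{null} if it is bounded and tends to $0$ locally uniformly. A bounded $J_b\colon H^p\to H^q$ maps null sequences to null sequences. Let $H^p_m$ consist of the functions in $H^p$ whose Taylor series has no terms of degree less than $m$. By Montel's theorem, a bounded sequence with $f_m\in H^p_m$ is null. For $m\ge1$ define
\[
\Lambda_mF(z)=m\int_0^1t^{m-1}F(tz)\,dt .
\]

\begin{lemma}\label{comm}
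Let $m\ge1$ and $0<q\le\infty$.
\begin{itemize}
\item[(i)] $\Lambda_m$ is compact on $H^q$, and $\|\Lambda_mF_k\|_q\to0$ for every null sequence $(F_k)$ in $H^q$.
\item[(ii)] If $h$ is a homogeneous polynomial of degree $m$, then $J_b(hf)=h\,(I-\Lambda_m)J_bf$.
\end{itemize}
\end{lemma}

\begin{proof}
Splitting the integral at $r\in(0,1)$ and using the maximal function gives
\[
\|\Lambda_mF\|_q\lesssim\sup_{|z|\le r}|F(z)|+(1-r^m)\|F\|_q .
\]
This proves the claim about null sequences, and compactness follows by Montel's theorem. If $F=J_bf$, then $J_b(hf)(z)=h(z)\int_0^1t^m\frac{d}{dt}F(tz)\,dt$, and an integration by parts gives (ii).
\end{proof}

\begin{lemma}\label{avg}
Let $0<p\le q\le\infty$ and let $\psi$ be a polynomial in one variable with $|\psi|\le\psi(1)=1$ on $\overline\D$. Put $h_\zeta(z)=\psi(\langle z,\zeta\rangle)$ for $\zeta\in\Sn$, and $c=\|h_\zeta\|_q$. For $f\in H^p$ and $F\in H^q$,
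\[
\big\|\,\|h_\zeta F\|_q\big\|_{L^q(d\sigma(\zeta))}=c\,\|F\|_q,\qquad
\big\|\,\|h_\zeta f\|_p\big\|_{L^q(d\sigma(\zeta))}\le c\,\|f\|_p .
\]
\end{lemma}

\begin{proof}
Let $q<\infty$. By unitary invariance $c$ does not depend on $\zeta$, and $\int|h_\zeta(\xi)|^q\,d\sigma(\zeta)=c^q$ for each $\xi\in\Sn$. The equality now follows from Fubini's theorem, and the inequality from Minkowski's inequality in $L^{q/p}$.

If $q=\infty$, then $c=1$ and the inequality is trivial. The continuous function $\zeta\mapsto\|h_\zeta F\|_\infty$ is at most $\|F\|_\infty$. It attains this value at any point in all of whose neighborhoods $|F|$ has essential supremum $\|F\|_\infty$, and such a point exists by compactness.
\end{proof}

A sequence $(g_k)$ in $H^p$ \emph{concentrates at} $\omega\in\Sn$ if $\|\chi_{\Sn\setminus O}\,g_k\|_p\to0$ for each neighborhood $O$ of $\omega$ in $\Sn$. The next lemma is the usual gliding hump argument, as in \cite{M1}.

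\begin{lemma}\label{hump}
Let $0<p\le\infty$. Suppose that $(g_k)\subset H^p$ concentrates at $\omega$ and $\|g_k\|_p\to1$. If $p=\infty$, suppose also that for each $k$ we have $\|\chi_O\,g_k\|_\infty\to0$ as $O$ shrinks to $\omega$. Then for each $\eps>0$ there is a subsequence such that $V\alpha=\sum_j\alpha_jg_{k_j}$ is an $\eps$-isometry from $\ell^p$ into $H^p$. For $p=\infty$ the series converges pointwise, with $\sum_j|g_{k_j}|\le1+\eps$ in $\Bn$.
\end{lemma}

\begin{proof}
For $p<\infty$ the relation $\|\chi_O\,g_k\|_p\to0$ holds automatically. Let $\theta>0$ and $O_1=\Sn$. Given $O_j$, choose first $k_j>k_{j-1}$ and then a neighborhood $O_{j+1}\subset O_j$ of $\omega$ so that $\|g_{k_j}-e_j\|_p\le\theta2^{-j}$, where $e_j$ is $\chi_{O_j\setminus O_{j+1}}g_{k_j}$ divided by its norm. The $e_j$ have disjoint supports, so
\[
\Big\|\sum_j\alpha_je_j\Big\|_p=\|\alpha\|_{\ell^p},\qquad
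\Big\|\sum_j\alpha_j(g_{k_j}-e_j)\Big\|_p\lesssim\theta\,\|\alpha\|_{\ell^\infty}.
\]
It remains to take $\theta$ small. For $p=\infty$ we have $\sum_j|g_{k_j}|\le1+\theta$ a.e.\ on $\Sn$, and the assertions pass to $\Bn$ by taking Poisson integrals.
\end{proof}

Finally, for $t>0$ and $\zeta\in\Sn$ we shall use the functions
\begin{equation}\label{eta}
\eta_{t,\zeta}(z)=\frac{1-\langle z,\zeta\rangle}{t+1-\langle z,\zeta\rangle}.
\end{equation}
They lie in the unit ball of $A$, vanish at $\zeta$, and tend to $1$ locally uniformly in $\Bn$ as $t\to0$.

\section{$\ell^p$-singularity and the essential norm of $J_b$}\label{s:fix}

In this section $0<p\le q\le\infty$ and $J_b\colon H^p\to H^q$ is bounded; the case $p<q$ will be needed in Section \ref{s:bern}. Let $\gamma_m$ be the norm of the restriction of $J_b$ to $H^p_m$. These numbers decrease to a limit $\gamma$.

\begin{prop}\label{ess}
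We have $\|J_b\|_e\le\gamma$.
\end{prop}

\begin{proof}
Let $h_\zeta(z)=\langle z,\zeta\rangle^m$ and $f\in H^p$. Since $h_\zeta f\in H^p_m$, Lemma \ref{comm}(ii) gives
\[
\|h_\zeta\,(I-\Lambda_m)J_bf\|_q\le\gamma_m\|h_\zeta f\|_p .
\]
Taking $L^q$-norms in $\zeta$ and using Lemma \ref{avg}, we get $\|J_b-\Lambda_mJ_b\|\le\gamma_m$. The operator $\Lambda_mJ_b$ is compact by Lemma \ref{comm}(i).
\end{proof}

Next we show that $\gamma$ is attained, without any loss, at a single boundary point.

\begin{prop}\label{loc}
If $\gamma>0$, there are $\omega\in\Sn$ and $g_k\in H^p_k$ such that $\|g_k\|_p\to1$ and $\|J_bg_k\|_q\to\gamma$, and both $(g_k)\subset H^p$ and $(J_bg_k)\subset H^q$ concentrate at $\omega$.
\end{prop}

\begin{proof}
Choose unit vectors $f_m\in H^p_m$ with $\|J_bf_m\|_q\to\gamma$. The sequence $(J_bf_m)$ is null. Fix $k\ge1$ and put $h_\zeta(z)=2^{-k}(1+\langle z,\zeta\rangle)^k$. We have $|h_\zeta(\xi)|\ge1/2$ when $|1-\langle\xi,\zeta\rangle|<1/k$, so $c=\|h_\zeta\|_q\gtrsim k^{-n/q}$. Apply Lemma \ref{comm} to the homogeneous parts of $h_\zeta$, which are bounded by $1$. It shows that for a sufficiently large $m\ge k$ the function $f=f_m$ satisfies
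\[
\|J_bf\|_q>(1-1/k)\gamma,\qquad \sup_{\zeta\in\Sn}\|J_b(h_\zeta f)-h_\zeta J_bf\|_q\le c/k^2 .
\]

Let $N(\zeta)=\max\{\|h_\zeta f\|_p,\,c/k\}$. By Lemma \ref{avg}, $\|N\|_q\le c\,t_k$, where $t_k=(1+k^{-q})^{1/q}$, or $t_k=1$ if $q=\infty$. Comparing this with the equality in Lemma \ref{avg}, we find $\zeta_k\in\Sn$ with
\[
\|h_{\zeta_k}J_bf\|_q\ge t_k^{-1}(1-1/k)\,\gamma\,N(\zeta_k).
\]
Put $g_k=h_{\zeta_k}f/N(\zeta_k)$. Then $g_k\in H^p_k$, $\|g_k\|_p\le1$ and
\begin{equation}\label{close}
\big\|J_bg_k-N(\zeta_k)^{-1}h_{\zeta_k}J_bf\big\|_q\le1/k .
\end{equation}
Hence $\liminf\|J_bg_k\|_q\ge\gamma$. As $\|J_bg_k\|_q\le\gamma_k\|g_k\|_p$, both norms have the stated limits.

Pass to a subsequence along which $\zeta_k\to\omega$. For each neighborhood $O$ of $\omega$ there is $r<1$ such that $|h_{\zeta_k}|/N(\zeta_k)\lesssim k^{1+n/q}r^k$ on $\Sn\setminus O$ for large $k$. Together with \eqref{close}, this shows that both sequences concentrate at $\omega$. Relabeling preserves the property $g_k\in H^p_k$.
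\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{fix}}]
By Proposition \ref{ess}, $\gamma>0$. We first construct $V$ with $\gamma$ in place of $\|J_b\|_e$. Let $(g_k)$ be given by Proposition \ref{loc}. If $p<\infty$, it suffices to apply Lemma \ref{hump} to $(g_k)$ and then to the corresponding subsequence of $(\gamma^{-1}J_bg_k)$.

Let $p=\infty$. As $t\to0$, $J_b(\eta_{t,\omega}g_k)\to J_bg_k$ pointwise. We may therefore replace $g_k$ by $\eta_{t,\omega}g_k$, with $t=t(k)$ so small that $\|J_bg_k\|_\infty$ drops by at most $1/k$. The new functions lie in $H^\infty_k$ and are no larger in modulus than the old ones. So we still have $\|g_k\|_\infty\to1$ and $\|J_bg_k\|_\infty\to\gamma$, and now all hypotheses of Lemma \ref{hump} hold.

Fix $0<\theta<1$ and discard finitely many terms, so that $\gamma_k\le(1+\theta)\gamma$ and $\|J_bg_k\|_\infty>(1-\theta)\gamma$ for the remaining $k$. Lemma \ref{hump} yields a $\theta$-isometry $V$ with range in $H^\infty_{k_1}$, and so $\|J_bV\|\le(1+\theta)^2\gamma$. By dominated convergence $J_bV\alpha=\sum_j\alpha_jJ_bg_{k_j}$ pointwise. Choosing unimodular $\alpha_j$, we get
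\[
\sum_j|J_bg_{k_j}(z)|\le(1+\theta)^2\gamma,\qquad z\in\Bn .
\]
For each $j$ there is a point at which the $j$th term exceeds $(1-\theta)\gamma$, and there the other terms add up to at most $4\theta\gamma$. Hence $\|J_bV\alpha\|_\infty\ge(1-5\theta)\gamma\|\alpha\|_{\ell^\infty}$, and we take $\theta\le\eps/5$.

Now let $p$ be arbitrary, $\eps<1$, and let $S$ be $\ell^p$-singular. There are unit vectors $x_i\in V(\ell^p)$ with $Sx_i\to0$, so
\[
\|J_b-S\|\ge\limsup_i\|J_bx_i\|_p\ge\gamma\,\frac{1-\eps}{1+\eps}.
\]
Thus the distance from $J_b$ to the $\ell^p$-singular operators is at least $\gamma$. It is at most $\|J_b\|_e\le\gamma$, because compact operators are $\ell^p$-singular. The three quantities are therefore equal.
\end{proof}

\section{Subspaces on which $J_b$ is bounded below}\label{s:embed}

We first show that a symbol which is small in a Hardy norm gives an operator which is small outside a set of small measure. The link between exponentials and the resolvent of a Volterra operator, used in the proof, goes back to Pommerenke \cite{Pom}.

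\begin{lemma}\label{small}
Let $0<p<\infty$. There is $s=s(p)\ge1$ such that for all $g\in\BMOA$ and $\lambda>0$ there is a measurable set $K\subset\Sn$ with
\[
\sigma(\Sn\setminus K)\le2\big(\|g\|_{2s}/\lambda\big)^{2s}
\qquad\text{and}\qquad
\int_K|J_gf|^p\,d\sigma\lesssim\lambda^p\|f\|_p^p,\quad f\in H^p .
\]
\end{lemma}

\begin{proof}
Conjugation maps $L^\infty$ of the circle boundedly into $\mathit{BMO}$. By Theorem A we can thus fix $s\ge1$ so that $\|J_u\|\le1/2$ on $H^p(\D)$ whenever $u$ is holomorphic on $\D$ and $|\im u|\le\pi/(2s)$.

Let first $n=1$, and assume only that $g\in H^{2s}(\D)$. Let $G$ be the holomorphic function with $G(0)\in\R$ whose real part is the Poisson integral of $|g|^s$. Then $\re G\ge|g|^s$ in $\D$ and $\|G\|_2^2\le2\|g\|_{2s}^{2s}$. We claim that
\begin{equation}\label{disk}
\int_{\{|G|\le\lambda^s\}}|J_gf|^p\,d\sigma\lesssim\lambda^p\|f\|_p^p,\qquad f\in H^p(\D).
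\end{equation}
We may assume $g\not\equiv0$. Put $u=s^{-1}\log G$, $v=e^{-u}g$ and $y=e^{-u}J_gf$. Then $|\im u|\le\pi/(2s)$ and $|v|\le1$. Moreover $y(0)=0$ and $y'+u'y=e^{-u}fg'=fv'+fvu'$, that is,
\[
(I+J_u)y=J_vf+J_u(vf).
\]
By Theorem A the right side has $H^p$-norm $\lesssim\|f\|_p$. The operator $I+J_u$ is invertible on $H^p(\D)$ by the Neumann series. It is also injective on the space of all holomorphic functions, by uniqueness for linear differential equations. Hence $y\in H^p(\D)$ and $\|y\|_p\lesssim\|f\|_p$. Since $|J_gf|=|G|^{1/s}|y|$, we obtain \eqref{disk}.

For general $n$ we use the slices $g_\zeta(w)=g(w\zeta)$, $w\in\D$, which satisfy $(J_gf)_\zeta=J_{g_\zeta}f_\zeta$. Since $\BMOA\subset H^{2s}$, we have $g_\zeta\in H^{2s}(\D)$ for a.e.\ $\zeta$. Let $G_\zeta$ be associated with $g_\zeta$ as above, and put $W(\zeta)=\limsup_{r\to1}|G_\zeta(r)|$. This is a measurable function. The construction of $G$ commutes with rotations, so $W(e^{i\theta}\zeta)=|G_\zeta(e^{i\theta})|$ for a.e.\ $\theta$. Integration by slices gives $\|W\|_2^2\le2\|g\|_{2s}^{2s}$. For $K=\{W\le\lambda^s\}$ the first assertion follows from Chebyshev's inequality, and the second from integrating \eqref{disk} over the slices.
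\end{proof}

\begin{prop}\label{step}
Let $0<p<\infty$, $b\in\BMOA$ and $\delta>0$. There are a countable measurable partition of $\Sn$ and a linear operator $S\colon H^p\to L^p(\sigma)$ such that every $Sf$ is constant on each set of the partition and $\|J_bf-Sf\|_p\lesssim\delta\|f\|_p$.
\end{prop}

\begin{proof}
Choose polynomials $P_m$, $m\ge1$, with $\|b-P_m\|_{2s}\le\delta4^{-m}$. Let $K_m$ be given by Lemma \ref{small} for $g=b-P_m$ and $\lambda=\delta2^{-m}$. Then $\sigma(K_m)\to1$, so the sets $D_m=K_m\setminus\bigcup_{j<m}K_j$ partition $\Sn$ up to a null set. Moreover
\[
\int_{D_m}|J_bf-J_{P_m}f|^p\,d\sigma\lesssim\delta^p2^{-mp}\|f\|_p^p .
\]
The operator $J_{P_m}$ is compact, and the dilations $F\mapsto F(r\,\cdot)$ are contractions of $H^p$ which tend strongly to the identity. So there is $r_m<1$ with $\|J_{P_m}f-(J_{P_m}f)(r_m\cdot)\|_p\le\delta2^{-m}\|f\|_p$ for all $f$. The functions $(J_{P_m}f)(r_m\cdot)$ with $\|f\|_p\le1$ are equicontinuous on $\Sn$. Hence $D_m$ splits into finitely many measurable sets $E$, on each of which all these functions oscillate by at most $\delta2^{-m}$. Pick $\zeta_E\in E$ and put $Sf=J_{P_m}f(r_m\zeta_E)$ on $E$. Then $\int_{D_m}|J_bf-Sf|^p\,d\sigma\lesssim\delta^p2^{-mp}\|f\|_p^p$, and we sum over $m$.
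\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{embed}}]
Suppose that $\|J_bf\|_p\ge c\|f\|_p$ on $M$, and let $S$ be as in Proposition \ref{step}. Then $\|J_bf-Sf\|_p\lesssim(\delta/c)\|J_bf\|_p$ for $f\in M$. So $J_bf\mapsto Sf$ is an $\eps$-isometry on $J_bM$ when $\delta$ is small. The $L^p$-functions which are constant on the sets of a fixed countable partition form a space isometric to a subspace of $\ell^p$.
\end{proof}

On the ball algebra we decompose each radius instead of the sphere.

\begin{proof}[\textbf{Proof of Theorem \ref{algebra}}]
For $f\in H^\infty$ we have $J_b(f(r\,\cdot))\to J_bf$ pointwise as $r\to1$. Hence $J_b$ is bounded on $H^\infty$, and its norms on $H^\infty_m$ and on $A\cap H^\infty_m$ agree. If $J_b$ is not compact on $A$, then it is not compact on $H^\infty$. In Proposition \ref{loc} we may take $f_m\in A$. All the functions $g_k$ in the proof of Theorem \ref{fix} then belong to $A$, and $V(c_0)\subset A$. So $J_b$ fixes a copy of $c_0$, and of each of its closed subspaces.

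A compact operator fixes no infinite-dimensional space. It remains to show that a closed subspace $M\subset A$ on which $J_b$ is bounded below embeds into $c_0$. With $\eta_{t,\zeta}$ as in \eqref{eta}, an integration by parts gives
\[
B_tf(\zeta):=J_b(\eta_{t,\zeta}f)(\zeta)=\int_0^1\frac{t}{(t+1-x)^2}\,J_bf(x\zeta)\,dx,\qquad f\in A,\ \zeta\in\Sn .
\]
By Montel's theorem and dominated convergence, $B_t\colon A\to C(\Sn)$ is compact. The kernel has mass $1/(1+t)$ and concentrates at $x=1$ as $t\to0$, so $B_tf\to J_bf$ uniformly. Let $(f_i)$ be dense in $A$, and choose $t_j\downarrow0$ with $\|B_{t_j}f_i-J_bf_i\|_\infty\le4^{-j}$ for $i\le j$. With the conventions $t_0=\infty$, $\eta_{\infty,\zeta}=0$ and $B_\infty=0$, put
\[
\Delta_j=B_{t_j}-B_{t_{j-1}},\qquad
w_j(\zeta)=2^{-j}+\sup_{f\in A,\ \|f\|_\infty\le1}|\Delta_jf(\zeta)|,\qquad j\ge1.
\]
The number $a=1-\langle z,\zeta\rangle$ has positive real part for $z\in\Bn$, and therefore
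\[
\sum_{j\ge1}|\eta_{t_j,\zeta}(z)-\eta_{t_{j-1},\zeta}(z)|\le\int_0^\infty\frac{|a|\,dt}{|t+a|^2}\le\int_0^\infty\frac{|a|\,dt}{t^2+|a|^2}=\frac\pi2 .
\]
Apply $J_b$ to finite sums $\sum_j(\eta_{t_j,\zeta}-\eta_{t_{j-1},\zeta})h_j$, with arbitrary $h_j$ in the unit ball of $A$, and evaluate at $\zeta$. This gives $\sum_jw_j(\zeta)\le C:=1+\frac\pi2\|J_b\|$ for every $\zeta$.

The operators $S_jf=\Delta_jf/w_j$ are compact contractions from $A$ into the bounded functions on $\Sn$. Since $\|S_jf_i\|_\infty\le5\cdot2^{-j}$ for $j>i$, they tend strongly to $0$. Since $J_bf=\sum_jw_jS_jf$ on $\Sn$, we have $\|J_bf\|_\infty\le C\sup_j\|S_jf\|_\infty$. Given $\delta>0$, compactness provides finite sets $Z_j\subset\Sn$ with $\|S_jf\|_\infty\le\max_{Z_j}|S_jf|+\delta\|f\|_\infty$ for all $f\in A$. Then $Uf=(S_jf(\zeta))_{j\ge1,\,\zeta\in Z_j}$ is a contraction from $A$ into $c_0$, and
\[
\|J_bf\|_\infty\le C\|Uf\|_{c_0}+C\delta\|f\|_\infty .
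\]
For small $\delta$ this shows that $U$ is bounded below on $M$.
\end{proof}

\section{Finite strict singularity of $J_b$}\label{s:bern}

Throughout the lemmas of this section $0<p<q\le\infty$, and $J_b\colon H^p\to H^q$ has norm $1$. We put $\kappa=n/p-n/q$. The function $(1-|a|^2)^{n/p}(1-\langle z,a\rangle)^{-2n/p}$ is a unit vector of $H^p$, and Cauchy's estimate gives $|RF(a)|\lesssim(1-|a|)^{-1-n/q}\|F\|_q$. Combining these facts, and using the Schwarz lemma near the origin, we obtain the familiar bound
\begin{equation}\label{lip}
|Rb(z)|\lesssim|z|\,(1-|z|)^{\kappa-1},\qquad z\in\Bn .
\end{equation}
As $Rb\not\equiv0$, the maximum principle forces $\kappa\le1$.

The function $d(z,w)=|1-\langle z,w\rangle|^{1/2}$ satisfies the triangle inequality on $\overline{\Bn}$. On $\Sn$ it is a metric of diameter $\sqrt2$, whose closed balls $B(\zeta,r)$ have measure $\asymp r^{2n}$ for $r\le2$. The Bergman distance $d_B$ is given by
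\begin{equation}\label{bergman}
\cosh^2d_B(z,w)=\frac{d(z,w)^4}{(1-|z|^2)(1-|w|^2)} .
\end{equation}
In particular, the sets $\Gamma_j(\zeta)=\{z\in\Gamma(\zeta):2^{-j-1}<1-|z|^2\le2^{-j}\}$, $j\ge0$, have uniformly bounded Bergman diameter and $\tau$-measure. We also need the following result \cite{CFPTT}.

\begin{thmB}
Every $k$-dimensional subspace of $\R^N$ contains a vector $x$ with $\max_i|x_i|\le1$ and $x_{i_j}=(-1)^j$, $1\le j\le k$, for some indices $i_1<\dots<i_k$.
\end{thmB}

\begin{lemma}\label{lattice}
There is a sequence $(z_i)\subset\Bn$ such that the functionals $\phi_i(f)=(1-|z_i|^2)^{n/p}f(z_i)$ satisfy, for all $f\in H^p$ and $t>0$,
\[
[f]_p\le2\sup_i|\phi_i(f)|,\qquad \#\{i:|\phi_i(f)|\ge t\}\lesssim t^{-p}\|f\|_p^p .
\]
\end{lemma}

\begin{proof}
Write $\widehat f(z)=(1-|z|^2)^{n/p}|f(z)|$, and let $\varphi_a$ be the involution of $\Bn$ that exchanges $a$ and $0$. The holomorphic function $g(z)=f(\varphi_a(z))(1-|a|^2)^{n/p}(1-\langle z,a\rangle)^{-2n/p}$ satisfies $\widehat g=\widehat f\circ\varphi_a$. Cauchy's estimates for $g$ near $0$ yield $r=r(n,p)>0$ such that $|\widehat f(z)-\widehat f(a)|\le[f]_p/2$ whenever $d_B(z,a)\le r$. So the first estimate holds for a maximal $r$-separated sequence $(z_i)$.

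Let $I$ be a finite set of indices with $|\phi_i(f)|\ge t$. Each $\Gamma_j(\zeta)$ contains $\lesssim1$ of the points $z_i$. The following sum is therefore comparable to its largest term, and
\[
\sum_{i\in I,\ z_i\in\Gamma(\zeta)}(1-|z_i|^2)^{-n}\lesssim t^{-p}f^*(\zeta)^p .
\]
Since $\sigma(\{\zeta:z\in\Gamma(\zeta)\})\gtrsim(1-|z|^2)^n$, integration over $\Sn$ gives $\#I\lesssim t^{-p}\|f\|_p^p$.
\end{proof}

For finite $q$ it suffices to add an inequality of Hedberg's type \cite{Hed}.

\begin{lemma}\label{hedberg}
If $q<\infty$, then $\|J_bf\|_q\lesssim\|f\|_p^{p/q}\,[f]_p^{1-p/q}$ for $f\in H^p$.
\end{lemma}

\begin{proof}
By \eqref{lip}, the inner integral in \eqref{area} for $F=J_bf$ is at most a constant times
\[
\sum_{j\in\mathbb Z}2^{-2j\kappa}\min\{f^*(\zeta),\,2^{jn/p}[f]_p\}^2\lesssim f^*(\zeta)^{2p/q}\,[f]_p^{2-2p/q}.
\]
Here we summed two geometric series, using $0<\kappa<n/p$. Now apply \eqref{area} and $\|f^*\|_p\lesssim\|f\|_p$.
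\end{proof}

The next two lemmas deal with $q=\infty$. In this case $\kappa=n/p\le1$, so $p\ge n$. For $f\in H^p$ we write $F=J_bf$ and $d\mu=|f|^p\,d\sigma$. By \eqref{lip}, $(1-|z|)|RF(z)|\lesssim[f]_p$. Thus $F$ is a Bloch function, and by \cite[Chapter 3]{Zhu},
\begin{equation}\label{bloch}
|F(z)-F(w)|\lesssim[f]_p\,d_B(z,w),\qquad z,w\in\Bn .
\end{equation}
Along a radius there is a bound which does not grow with the distance.

\begin{lemma}\label{annulus}
Let $q=\infty$, $\zeta\in\Sn$, $0<s<t\le1$ and $\Omega=\{\xi\in\Sn:s\le d(\xi,\zeta)\le t\}$. Then
\[
|F((1-s^2)\zeta)-F((1-t^2)\zeta)|\lesssim[f]_p+\mu(\Omega)^{1/p}.
\]
\end{lemma}

\begin{proof}
By \eqref{bloch} we may assume $t>2s$. We cut off the slice $g(w)=f(w\zeta)$ and correct it to a holomorphic function. Fix a smooth $\psi\colon\R\to[0,1]$ which equals $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$. For $0<\rho\le1$ put
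\[
\psi_\rho(w)=\psi(|1-w|/\rho),\qquad \Psi_\rho(w)=\psi_\rho(w)+(1-|w|^2)\,\bar w\,\dbar\psi_\rho(w).
\]
On $\overline\D$ we have $|\Psi_\rho|\lesssim1$. Also $\Psi_\rho=1$ for $|1-w|\le\rho/2$, $\Psi_\rho=0$ for $|1-w|\ge\rho$, and
\[
\dbar\Psi_\rho=(1-|w|^2)\big(2\dbar\psi_\rho+\bar w\,\dbar^2\psi_\rho\big).
\]
Since $|g(w)|\le[f]_p(1-|w|^2)^{-\kappa}$ and $\kappa\le1$, it follows that $|g\,\dbar\Psi_\rho|\lesssim[f]_p\,\rho^{-1-\kappa}$. With $dm$ denoting area measure, let
\[
y_\rho(z)=\frac1\pi\int_\D\frac{1-|w|^2}{(1-z\bar w)(z-w)}\,g(w)\,\dbar\Psi_\rho(w)\,dm(w),\qquad z\in\D .
\]
The kernel equals $(z-w)^{-1}+\bar w(1-z\bar w)^{-1}$, so $\dbar y_\rho=g\,\dbar\Psi_\rho$ in $\D$. Its modulus is at most $2/|z-w|$. If $|1-w|\le\rho$ and $|1-z|>2\rho$, its modulus is $\lesssim\rho/|1-z|^2$, because $|1-z\bar w|\ge|z-w|\ge|1-z|/2$. Hence
\[
|y_\rho(z)|\lesssim[f]_p\,e_\rho(z),\qquad\text{where } e_\rho(z)=\frac{\rho^{2-\kappa}}{(\rho+|1-z|)^2}.
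\]
As $\kappa p=n<2p$ and $0<\kappa\le1$, we have
\begin{equation}\label{tails}
\int_{\Sn}e_\rho(\langle\xi,\zeta\rangle)^p\,d\sigma(\xi)\lesssim\sum_{j\ge0}2^{j(n-2p)}\lesssim1,
\qquad\int_0^1e_\rho(x)(1-x)^{\kappa-1}dx\lesssim1 .
\end{equation}

Put $\Psi=\Psi_{t^2}-\Psi_{2s^2}$ and $y=y_{t^2}-y_{2s^2}$. Then $\Psi(w)=0$ unless $s^2<|1-w|<t^2$, and $\Psi=1$ on the interval $[x_0,x_1]=[1-t^2/2,\,1-2s^2]$. The function $G(z)=(\Psi g-y)(\langle z,\zeta\rangle)$ is holomorphic in $\Bn$.

Let $U_\theta$ be the unitary map which fixes $\zeta$ and multiplies $\zeta^\perp$ by $e^{i\theta}$. Then $g(\langle z,\zeta\rangle)$ is the mean of $f(U_\theta z)$ over $\theta$, and $U_\theta\Omega=\Omega$. Since $p\ge1$, the function $g(\langle\cdot,\zeta\rangle)$ belongs to $H^p$, and $\int_\Omega|g(\langle\xi,\zeta\rangle)|^p\,d\sigma(\xi)\le\mu(\Omega)$. As $y$ and $\Psi$ are bounded, $G\in H^p$. By \eqref{tails},
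\[
\|J_bG\|_\infty\le\|G\|_p\lesssim\mu(\Omega)^{1/p}+[f]_p .
\]
Finally,
\[
F(x_1\zeta)-F(x_0\zeta)=J_bG(x_1\zeta)-J_bG(x_0\zeta)+\int_{x_0}^{x_1}y(x)\,Rb(x\zeta)\,\frac{dx}{x}.
\]
The last integral is $O([f]_p)$ by \eqref{lip} and \eqref{tails}. By \eqref{bloch}, so is the cost of replacing $x_0$ and $x_1$ by $1-t^2$ and $1-s^2$.
\end{proof}

To put the values of $F$ in a linear order, as Theorem B requires, we use a tree. Let $X_0\subset X_1\subset\cdots$ be subsets of $\Sn$ such that $X_j$ is maximal among the sets with mutual $d$-distances at least $2^{1-j}$. Then $X_0$ is a single point. For $L\ge1$ the vertices of the tree $\mathcal T_L$ are the pairs $v=(j,x)$ with $0\le j\le L$ and $x\in X_j$. We write
\[
|v|=j,\qquad x_v=x,\qquad a_v=(1-4^{-j})x\in\Bn .
\]
As the parent of $(j+1,x)$ we choose a vertex $(j,x')$ with $d(x,x')<2^{1-j}$. Every vertex of level less than $L$ has a child, and a comparison of measures shows that the degrees are $\lesssim1$.

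Partition $\Sn$ into Borel sets $Q_v\subset B(x_v,2^{1-L})$, $|v|=L$. For $|v|<L$ let $Q_v$ be the union of the sets $Q_{v'}$ over the children $v'$ of $v$. By the triangle inequality,
\begin{equation}\label{cubes}
Q_v\cup\{x_w:w\text{ is a descendant of }v\}\subset B(x_v,4\cdot2^{-|v|}).
\end{equation}

\begin{lemma}\label{tree}
Let $q=\infty$. There is $C_0=C_0(n,p)$ with the following property. If $f\in H^p$ and $[f]_p\le1$, there is a set $\mathcal B$ of at most $C_0\|f\|_p^p$ vertices of $\mathcal T_L$ such that $|F(a_v)-F(a_w)|\le C_0$ whenever the path from $v$ to $w$ avoids $\mathcal B$.
\end{lemma}

\begin{proof}
Let $N(v)$ be the integer part of $\mu(Q_v)$. It is at least the sum of $N(v')$ over the children $v'$ of $v$. Call $v$ \emph{critical} if $|v|<L$ and $N(v')<N(v)$ for every child $v'$.

The subtree rooted at $v$ contains at most $\max\{2N(v)-1,0\}$ critical vertices. This is clear if $|v|=L$ or $N(v)=0$, and otherwise we use downward induction on $|v|$. If $v$ is not critical, then one child has the same value of $N$ and the others have $N=0$, so the bound is inherited. Suppose that $v$ is critical and has $m$ children with $N>0$. The count is $1$ if $m=0$, at most $1+2(N(v)-1)-1$ if $m=1$, and at most $1+2N(v)-m$ if $m\ge2$. The bound follows in each case.

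Thus there are at most $2\|f\|_p^p$ critical vertices. Let $\mathcal B$ consist of all $v$ for which some critical $u$ has $|u|=|v|$ and $d(x_u,x_v)\le9\cdot2^{-|v|}$. Then $\#\mathcal B\lesssim\|f\|_p^p$.

Consider a path from $v$ to $w$ which avoids $\mathcal B$. After splitting it at its vertex of smallest level, we may assume that $w$ is a descendant of $v$, with $i=|v|<l=|w|$. Put $\zeta=x_w$. Call a vertex $u$ with $i\le|u|\le l$ \emph{near} if $Q_u$ meets $B(\zeta,2^{-|u|})$. If $u$ is near and $v'$ is the vertex of the path at the same level, then \eqref{cubes} gives $d(x_u,x_{v'})\le9\cdot2^{-|u|}$. Hence no near vertex is critical.

Let $u_1,\dots,u_M$ be the near vertices of level $i$. Then $M\lesssim1$, and the sets $Q_{u_m}$ cover the shells
\[
\Omega_j=\{\xi\in\Sn:2^{-j-1}\le d(\xi,\zeta)\le2^{-j}\},\qquad i\le j<l .
\]
Start from $u_m$. As long as the current vertex is near and has level less than $l$, move to a child with the same value of $N$. The process stops at a vertex $u_m'$ of some level $j_m\in(i,l]$, and $\mu(Q_{u_m}\setminus Q_{u_m'})<1$.

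The parent of $u_m'$ is near, so $Q_{u_m'}\subset B(\zeta,18\cdot2^{-j_m})$ by \eqref{cubes}. On the other hand, either $j_m=l$ or $Q_{u_m'}$ misses $B(\zeta,2^{-j_m})$. Consequently $Q_{u_m'}$ can meet a shell $\Omega_j$ only if $j_m-5\le j<j_m$. So, apart from at most $5M$ exceptional indices $j$, all the shells lie in $\bigcup_m(Q_{u_m}\setminus Q_{u_m'})$, a set of $\mu$-measure at most $M$.

The non-exceptional indices form at most $5M+1$ runs of consecutive integers. Apply Lemma \ref{annulus} to the union of the shells in each run, and \eqref{bloch} at each exceptional index. This gives $|F(a_w)-F((1-4^{-i})\zeta)|\lesssim1$. By \eqref{bergman} and \eqref{cubes} we have $d_B(a_v,(1-4^{-i})\zeta)\lesssim1$, and one more use of \eqref{bloch} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{bern}}]
\emph{The upper bound.} We may assume $\|J_b\|=1$ and $k\ge4$. Let $M\subset H^p$ have complex dimension $k$. By Lemma \ref{lattice} and the compactness of the unit sphere of $M$, for all large $L$ we have
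\begin{equation}\label{finite}
[f]_p\le3\max_{i\le L}|\phi_i(f)|,\qquad f\in M .
\end{equation}

Let $q<\infty$. The real-linear map $f\mapsto(\re\phi_i(f),\im\phi_i(f))_{i\le L}$ is injective on $M$, so its range has dimension $2k$. Theorem B yields $f\in M$ such that $[f]_p\le3\sqrt2$ and $|\phi_i(f)|\ge1$ for at least $k$ indices $i$. By Lemma \ref{lattice}, $\|f\|_p\gtrsim k^{1/p}$. Lemma \ref{hedberg} now gives
\[
\|J_bf\|_q/\|f\|_p\lesssim\|f\|_p^{p/q-1}\lesssim k^{1/q-1/p}.
\]

Let $q=\infty$. Increase $L$ so that $\|F\|_\infty\le2\sup_{|z|\le1-4^{-L}}|F(z)|$ for all $F\in J_bM$. By \eqref{bergman}, every $z$ in this ball is at Bergman distance $\lesssim1$ from some $a_v$, $v\in\mathcal T_L$. Hence \eqref{bloch} gives
\begin{equation}\label{sup}
\|F\|_\infty\lesssim\max_{v\in\mathcal T_L}|F(a_v)|+[f]_p,\qquad f\in M,\ F=J_bf .
\end{equation}
Let $v_1,\dots,v_P$ be a depth-first walk in $\mathcal T_L$. It visits every vertex and traverses each edge at most twice, so each vertex occurs $\lesssim1$ times. Send $f\in M$ to the real vector made up of the four consecutive blocks
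\[
\big(C_0^{-1}\re F(a_{v_j})\big)_{j\le P},\quad
\big(C_0^{-1}\im F(a_{v_j})\big)_{j\le P},\quad
\big(5\re\phi_i(f)\big)_{i\le L},\quad
\big(5\im\phi_i(f)\big)_{i\le L}.
\]
This map is real-linear and injective. Theorem B yields $f\in M$ for which all coordinates lie in $[-1,1]$ and $2k$ of them are alternately $-1$ and $1$. By \eqref{finite} and \eqref{sup}, $[f]_p\le1$ and $\|F\|_\infty\lesssim1$.

One of the blocks contains at least $k/2$ of the alternating coordinates. If it is the third or the fourth, then $\|f\|_p^p\gtrsim k$ by Lemma \ref{lattice}. Otherwise the walk contains at least $k/2-1\ge k/4$ successive stretches, each with the property that the values of $F$ at its two ends differ by at least $2C_0$. Each stretch contains the path between its ends, so by Lemma \ref{tree} it visits $\mathcal B$. Every position in the walk belongs to at most two stretches, and hence $k\lesssim\#\mathcal B\lesssim\|f\|_p^p$. In all cases $\|J_bf\|_\infty\lesssim k^{-1/p}\|f\|_p$.

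\emph{The lower bound.} By Proposition \ref{ess} it is enough to prove it with $\gamma$ in place of $\|J_b\|_e$, and we may assume $\gamma>0$. Let $0<\eps<1$ and take $(g_j)$ from Proposition \ref{loc}. By Lemma \ref{hump} we may assume that $\alpha\mapsto\sum_j\alpha_jg_j$ is an $\eps$-isometry on $\ell^p$. If $q<\infty$, we may likewise assume $\|\sum_j\alpha_jJ_bg_j\|_q\ge(1-\eps)\gamma\|\alpha\|_{\ell^q}$. Since $\|\alpha\|_{\ell^q}\ge k^{1/q-1/p}\|\alpha\|_{\ell^p}$ on $\C^k$, letting $\eps\to0$ gives $\beta_k(J_b)\ge\gamma k^{1/q-1/p}$.

For $q=\infty$ we use Mazur's selection argument to pick $F_1,\dots,F_k$ from the null sequence $(J_bg_j)$, all of norm at least $(1-\eps)\gamma$. Given $F_1,\dots,F_j$, choose $r_j<1$ so that $(1-\eps)\|F\|_\infty\le\sup_{|z|\le r_j}|F(z)|$ on their span, and require $|F_i(z)|\le\eps/k$ for $|z|\le r_j$ and $i>j$. The partial sums $s_j=\sum_{i\le j}\alpha_iF_i$ then satisfy $(1-\eps)\|s_j\|_\infty\le\|s_k\|_\infty+\eps\|\alpha\|_{\ell^\infty}$. As $\alpha_jF_j=s_j-s_{j-1}$, we get
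\[
(1-\eps)^2\gamma\,\|\alpha\|_{\ell^\infty}\le2\|s_k\|_\infty+2\eps\|\alpha\|_{\ell^\infty}.
\]
Letting $\eps\to0$ gives $\beta_k(J_b)\ge\frac12\gamma k^{-1/p}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
If $p<q$, then $J_b$ is strictly singular by Theorem \ref{bern}. If $q<p<\infty$, it is compact by Theorem A. If $q<p=\infty$, then $b=b(0)+J_b1\in H^q$, and \eqref{area} gives $\|J_{b-P}\|_{H^\infty\to H^q}\lesssim\|b-P\|_q$ for every polynomial $P$. Polynomials are dense in $H^q$ and each $J_P$ is compact on $H^q$, so $J_b$ is again compact.

Let $p=q$. If $J_b$ is compact, it does not fix $E$. If it is not compact, it fixes a copy of every closed subspace of $\ell^p$ by Theorem \ref{fix}. For $p<\infty$ it fixes no other space by Theorem \ref{embed}. For $p=\infty$ the same holds because evaluation at a dense sequence of points embeds $H^\infty$ isometrically into $\ell^\infty$.
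\end{proof}

\begin{remark}
(1) The proof of Theorem \ref{fix} gives the exact formula
\[
\|J_b\|_e=\lim_{m\to\infty}\big\|J_b|_{H^p_m}\big\|
\]
for every bounded $J_b$ on $H^p$, $0<p\le\infty$.

(2) Weakly compact operators fix neither $\ell^1$ nor $\ell^\infty$. So on $H^1$ and on $H^\infty$ the distance from $J_b$ to the weakly compact operators also equals $\|J_b\|_e$. By Theorem \ref{algebra}, weak compactness and compactness of $J_b$ coincide on $A$ as well.
\end{remark}

\end{document}
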